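# Partitioning interval graphs into unit interval graphs is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Roberts, an interval graph is a unit interval graph exactly when it has no induced $K_{1,3}$. We study the problem of partitioning the vertices of an interval graph into $k$ parts, none of which contains an induced $K_{1,v+1}$. For fixed $k$ and $v=1$, this problem is polynomial. Jiang, Jiang and Jiang left open whether it is polynomial for any $k\ge2$ and $v\ge2$. We prove that it is NP-complete for all these values, even when the independence number is bounded by a constant. In particular, it is NP-complete to decide whether an interval graph can be partitioned into two unit interval graphs. Our reduction has linear size, so the Exponential Time Hypothesis excludes subexponential algorithms. Finally, we show that the minimum number of parts cannot be approximated within a factor below $3/2$, even with an additive constant, unless P = NP.

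## 1 Introduction

An interval graph records which pairs in a family of intervals of the real line intersect. It is a *unit* interval graph if the intervals can be chosen to have equal length. Both classes are standard models in scheduling, and Roberts [11] showed that a single obstruction separates them: an interval graph is a unit interval graph if and only if it has no induced $K_{1,3}$.

There are two natural ways to repair an interval graph that does contain this obstruction. The first is to cut its intervals. Ardévol Martínez, Rizzi, Saffidine, Sikora and Vialette [2] proved that the vertices of an interval graph can be represented by $d$ unit intervals each if and only if the graph is $K_{1,2d+1}$-free. They also construct such a representation in linear time.

The second way is to keep the intervals whole and distribute them among several unit interval graphs. Gardi [7] showed that logarithmically many parts always suffice and are sometimes necessary. Jiang, Jiang and Jiang [9] determined the exact bound and studied the following more general problem.

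> **$k$-Partition$(v)$.** Given a graph $G$, decide whether its vertices can be partitioned into $k$ sets, each inducing a $K_{1,v+1}$-free graph.

On interval graphs, the case $v=2$ asks for a partition into $k$ unit interval graphs. The case $v=1$ is known as subcoloring.

On arbitrary graphs, the problem is NP-hard for all $k\ge2$ and $v\ge1$ [1, 4]. On interval graphs, the known results are positive. Broersma, Fomin, Nešetřil and Woeginger [3] solved the case $v=1$ in time $O(kn^{2k+1})$. For minimizing the number of parts when $v=2$, Gandhi, Greening, Pemmaraju and Raman [6] gave a 6-approximation. This was improved in [9] to ratio 3 for $v=2$ and ratio 2 for $v\ge3$.

The closest work to ours is [10]. It solves 2-Partition$(v)$ in polynomial time, for each fixed $v$, on *vertebrate* interval graphs, those whose independence number equals their number of maximal cliques. It also records the following question as open: is there any pair $k\ge2$, $v\ge2$ for which $k$-Partition$(v)$ is polynomial on all interval graphs?

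We show that there is no such pair unless P = NP. Together with [3], this classifies the problem for all fixed $k$ and $v$ (see Table 1).

| Interval graphs | $v=1$ | $v=2$ | $v\ge3$ |
|---|---|---|---|
| Fixed $k\ge2$ | polynomial [3] | **NP-complete** | **NP-complete** |
| Approximable within | 3 [6] | 3 [9] | 2 [9] |
| Not approximable below | | **3/2** | **3/2** |

*Table 1. The entries in bold are proved here.*

Our reduction shares an observation with the cutting technique of [2]. Their algorithm follows a greedy chain of disjoint neighbors of an interval and cuts the interval where the second neighbor ends, since a neighbor starting after that point would complete a $K_{1,3}$. In a partition, we are not allowed to cut. The portion that would have been cut off then forbids its own part to every interval starting in it. We call this portion a *tail*, and we use tails both to prescribe parts and to transmit truth values. When we pass from $v=2$ to larger $v$, the middle leaf of each gadget is cut into $v-1$ disjoint pieces.

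The paper is organized as follows. Section 2 fixes the notation and introduces tails. Section 3 proves hardness for two parts, and Section 4 extends it to any fixed number of parts. Section 5 treats approximation, and Section 6 lists some open questions.

## 2 Preliminaries

Throughout, $v\ge2$ is fixed. Intervals are closed, and all endpoints in a family are distinct. We identify a family with its intersection graph, and we specify it by a word listing its endpoints from left to right. An interval $I$ *starts* at $l(I)$ and *ends* at $r(I)$. We write $I\prec J$ if $r(I)<l(J)$, and we say that $J$ lies *inside* $I$ if $l(I)<l(J)$ and $r(J)<r(I)$.

A *star* is an induced $K_{1,v+1}$. A coloring is *valid* if no star is monochromatic, and $\kappa_v(G)$ denotes the least number of colors in a valid coloring of $G$. We always name the leaves of a star $L_0\prec L_1\prec\dots\prec L_v$, and we call $L_1,\dots,L_{v-1}$ its *inner leaves*. The following is immediate.

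**Observation 1.** *In a star with center $I$, the inner leaves lie inside $I$. Moreover, $L_0$ ends between $l(I)$ and $l(L_1)$, and $L_v$ starts between $r(L_{v-1})$ and $r(I)$.*

A *wire* $w$ consists of a *center* $Z_w$ and of *pieces* $P^1_w\prec\dots\prec P^{v-1}_w$ lying inside $Z_w$. We abbreviate four of its endpoints:

$$\langle_w=l(Z_w),\qquad \rangle_w=l(P^1_w),\qquad [_w=r(P^{v-1}_w),\qquad ]_w=r(Z_w).$$

The segment between $\langle_w$ and $\rangle_w$ is the *entry* of $w$. The segment between $[_w$ and $]_w$ is its *tail*.

```
center         |-----------------------------------|
pieces                 |-------|   |-------|
          ---------|                           |--------
                entry                        tail
```

*Figure 1. A wire for $v=3$. An interval ending in the entry and an interval starting in the tail complete a star.*

A *layer* $\mathcal L$ is a sequence of wires $w_1<\dots<w_p$ together with an *intended color*, red or blue. Its endpoints appear in $v$ consecutive rounds:

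- Round $0$, the *head*, is $\langle_{w_1}\ \rangle_{w_1}\cdots\langle_{w_p}\ \rangle_{w_p}$.
- Round $s$, for $1\le s\le v-2$, is $r(P^s_{w_1})\ l(P^{s+1}_{w_1})\cdots r(P^s_{w_p})\ l(P^{s+1}_{w_p})$. These rounds together form the word $\mathrm{body}(\mathcal L)$, which is empty if $v=2$.
- Round $v-1$, the *foot*, is $[_{w_1}\ ]_{w_1}\cdots[_{w_p}\ ]_{w_p}$.

Endpoints of other intervals may be interspersed. Given a red-blue coloring, a wire is *active* if its center, all its pieces, and some interval ending in its entry have the intended color of its layer.

**Lemma 2.** *In a valid red-blue coloring, no interval starting in the tail of an active wire has the intended color of that wire's layer.*

*Proof.* Such an interval, the $v-1$ pieces and the interval ending in the entry would be $v+1$ pairwise disjoint neighbors of the center. All of them would have the center's color. ∎

**Lemma 3.** *The following hold in every layer.*

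1. *No center lies inside another interval of the layer, and no piece lies inside a piece.*
2. *A center meets every interval of the layer, and pieces with the same superscript pairwise intersect.*
3. *If $L_1\prec\dots\prec L_{v-1}$ are pieces of the layer, then $L_s=P^s_{u_s}$ for wires $u_1\le\dots\le u_{v-1}$. If they also lie inside $Z_w$, then $u_1=\dots=u_{v-1}=w$.*

*Proof.* Centers run from round $0$ to round $v-1$, and pieces with superscript $s$ run from round $s-1$ to round $s$. Every round lists the wires in the same order. This gives the first two statements.

For the third, $P^s_u\prec P^{s'}_{u'}$ requires $s<s'$, and it requires $u\le u'$ when $s'=s+1$. Finally, $l(Z_w)<l(P^1_{u_1})$ gives $w\le u_1$, and $r(P^{v-1}_{u_{v-1}})<r(Z_w)$ gives $u_{v-1}\le w$. ∎

**Discussion on the role of the representation.** Suppose that we forbid nested intervals of the same color in a *given* representation. The minimum number of colors is then the height of the containment order, which is easy to compute. Our problem is different. By Observation 1, for $v=2$ a nested pair of one color is harmless unless that color also has an interval ending between their left endpoints and an interval starting between their right endpoints. The reduction uses this freedom to let signals cross.

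## 3 Partitions into two parts

In this section, we prove the central result of the paper.

**Theorem 4.** *For every $v\ge2$, 2-Partition$(v)$ is NP-complete on interval graphs, even on those with independence number at most $v^2+10v-1$.*

Membership in NP is clear. For hardness, let $\varphi$ be a 3-SAT formula with variables $x_1,\dots,x_n$ and $m$ clauses. Each clause lists exactly three literals, with repetitions allowed. We build a family $\mathcal I$ that has a valid red-blue coloring if and only if $\varphi$ is satisfiable.

We first explain the idea. By Lemma 2, an active wire dictates the color of everything that starts in its tail, so activity spreads from left to right. A small seed starts this process and makes many wires active in every valid coloring. The color of an interval $X_i$ then activates a wire for $x_i$ or a wire for $\bar x_i$, meaning that this literal is false. These signals are copied and sorted by clause. Three signals arriving at the same clause create a monochromatic star.

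### Construction

We use nine layers. In the table, $\lambda$ runs through the literals in the order $\bar x_1,x_1,\dots,\bar x_n,x_n$.

| Layer | Intended color | Wires, in order |
|---|---|---|
| $\mathcal A$ | red | $a_0,a_1,\dots,a_n,a_\infty$ |
| $\mathcal B$ | blue | $3n+2$ unnamed wires |
| $\mathcal C$ | blue | $c_1,\dots,c_{2n},c_\infty$ |
| $\mathcal D$ | red | the wires $d(\lambda)$, then $d_\infty$ |
| $\mathcal E$ | blue | the wires $e(\lambda)$, then $e_\infty$ |
| $\mathcal F$ | red | $f_0,f_{1,1},f_{1,2},f_{1,3},\dots,f_{m,3},f_\infty$ |
| $\mathcal B'$ | blue | $3m+1$ unnamed wires |
| $\mathcal G$ | blue | $g_1,\dots,g_{2m},g_\infty$ |
| $\mathcal T$ | red | $t_1,\dots,t_m$ |

Each wire $w$ of $\mathcal A,\mathcal B,\mathcal E,\mathcal F,\mathcal B'$ comes with one further interval $K_w$, its *link*. For such a layer $\mathcal L=(w_1,\dots,w_p)$, put

$$\mathrm{links}(\mathcal L)=l(K_{w_1})\cdots l(K_{w_p}),$$

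$$\mathrm{in}(\mathcal L)=\langle_{w_1}\ r(K_{w_1})\ \rangle_{w_1}\cdots\langle_{w_p}\ r(K_{w_p})\ \rangle_{w_p}\ \mathrm{body}(\mathcal L).$$

The family also contains the *bridges* $X_i,Y_i$ $(1\le i\le n)$, $Y_\infty$ and $Y'_j$ $(1\le j\le m)$, the *stoppers* $S_1,\dots,S_m$, and the *seed* defined in Step 1.

The symbol $\diamond$ stands for $[_b\ ]_b$, and $\diamond(Y)$ stands for $[_b\ l(Y)\ ]_b$. Here $b$ is the next unused wire of $\mathcal B$ in Step 2, and of $\mathcal B'$ in Step 5. The word of $\mathcal I$ is the concatenation of the words below.

**Step 1.** The seed consists of an interval $Z_0$ and of $v$ disjoint stars $\Sigma_1,\dots,\Sigma_v$. Each of these stars is an interval with $v+1$ disjoint intervals inside it. Write

$$l(Z_0)\quad\Sigma_1\cdots\Sigma_v\quad\mathrm{links}(\mathcal A)\quad\mathrm{in}(\mathcal A)\quad r(Z_0).$$

The portion of $Z_0$ after $\Sigma_v$ is called its tail.

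**Step 2.** Write $[_{a_0}\ \mathrm{links}(\mathcal B)\ \mathrm{in}(\mathcal B)\ ]_{a_0}$. Then, for $i=1,\dots,n$, write

$$\diamond(Y_i)\quad l(X_i)\quad[_{a_i}\quad\langle_{c_{2i-1}}\ \diamond\ \rangle_{c_{2i-1}}\quad\langle_{c_{2i}}\ \diamond\ \rangle_{c_{2i}}\quad]_{a_i}.$$

Finish with

$$\diamond(Y_\infty)\quad[_{a_\infty}\quad\langle_{c_\infty}\ \diamond\ \rangle_{c_\infty}\quad\mathrm{body}(\mathcal C)\quad]_{a_\infty}.$$

**Step 3.** For $i=1,\dots,n$, write

$$[_{c_{2i-1}}\ ]_{c_{2i-1}}\quad\langle_{d(\bar x_i)}\ r(Y_i)\ \rangle_{d(\bar x_i)}\quad[_{c_{2i}}\quad\langle_{d(x_i)}\ r(X_i)\ \rangle_{d(x_i)}\quad]_{c_{2i}}.$$

Finish with

$$[_{c_\infty}\quad\langle_{d_\infty}\ r(Y_\infty)\ \rangle_{d_\infty}\quad\mathrm{body}(\mathcal D)\quad]_{c_\infty}.$$

**Step 4.** For each literal $\lambda$ in order, write $[_{d(\lambda)}\ l(K_{e(\lambda)})\ ]_{d(\lambda)}$. Then write

$$[_{d_\infty}\quad l(K_{e_\infty})\quad\mathrm{in}(\mathcal E)\quad]_{d_\infty}.$$

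Next, for each literal $\lambda$ in order, write $[_{e(\lambda)}\ \Lambda(\lambda)\ ]_{e(\lambda)}$. Here $\Lambda(\lambda)$ lists, in any order, the endpoints $l(K_{f_{j,s}})$ for which $\lambda$ is the $s$-th literal of clause $j$. Finish with

$$[_{e_\infty}\quad l(K_{f_0})\quad l(K_{f_\infty})\quad\mathrm{in}(\mathcal F)\quad]_{e_\infty}.$$

**Step 5.** Write $[_{f_0}\ \mathrm{links}(\mathcal B')\ \mathrm{in}(\mathcal B')\ ]_{f_0}$. Then, for $j=1,\dots,m$, write

$$[_{f_{j,1}}\ \langle_{g_{2j-1}}\ ]_{f_{j,1}}\quad\diamond\quad[_{f_{j,2}}\ \rangle_{g_{2j-1}}\ ]_{f_{j,2}}\quad\diamond(Y'_j)\quad[_{f_{j,3}}\ \langle_{g_{2j}}\ \diamond\ \rangle_{g_{2j}}\ ]_{f_{j,3}}.$$

Finish with

$$[_{f_\infty}\quad\langle_{g_\infty}\ \diamond\ \rangle_{g_\infty}\quad\mathrm{body}(\mathcal G)\quad]_{f_\infty}.$$

**Step 6.** For $j=1,\dots,m$, write

$$[_{g_{2j-1}}\ \langle_{t_j}\ ]_{g_{2j-1}}\quad r(Y'_j)\quad[_{g_{2j}}\ \rangle_{t_j}\ ]_{g_{2j}}.$$

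Finish with

$$[_{g_\infty}\quad\mathrm{body}(\mathcal T)\quad[_{t_1}\ l(S_1)\ ]_{t_1}\cdots[_{t_m}\ l(S_m)\ ]_{t_m}\quad]_{g_\infty}\quad r(S_1)\cdots r(S_m).$$

This completes the construction. Before proving correctness, we record which intervals can be nested.

**Observation 5.** *Let $J$ lie inside $I$, where $I$ is not in the seed. Then $I$ is not a stopper, and the following hold.*

1. *If $I$ belongs to a layer $\mathcal L$, then one of three cases occurs:*
   - *(a) $I$ is a center and $J$ is a piece of $\mathcal L$;*
   - *(b) $\mathcal L$ is $\mathcal A$ or $\mathcal F$, and $J$ is an interval or a link of $\mathcal B$ or $\mathcal B'$, respectively;*
   - *(c) $I$ is the center of the wire of $\mathcal L$ with index $\infty$, and $J$ ends in the tail of that wire.*
2. *If $I$ is a link, then $I$ and $J$ are both links of $\mathcal F$.*
3. *If $I$ is a bridge $Y'_j$, then $J$ belongs to $\mathcal G$. If $I$ is any other bridge, then $J$ belongs to $\mathcal C$.*

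*Proof.* Only stoppers start after $l(S_1)$, and they end in the order in which they start. So nothing lies inside a stopper.

For item 1, Lemma 3 gives case (a) when $J$ belongs to $\mathcal L$. The table below covers all other intervals that both start and end between the first and the last endpoint of $\mathcal L$.

| $\mathcal L$ | Possible intervals $J$ |
|---|---|
| $\mathcal A$ | $\mathcal B$ and its links; pieces ending in $\mathrm{body}(\mathcal C)$ |
| $\mathcal C$ | bridges; pieces ending in $\mathrm{body}(\mathcal D)$ |
| $\mathcal D$ | links and pieces ending in $\mathrm{in}(\mathcal E)$ |
| $\mathcal E$ | links and pieces ending in $\mathrm{in}(\mathcal F)$ |
| $\mathcal F$ | $\mathcal B'$ and its links; pieces ending in $\mathrm{body}(\mathcal G)$ |
| $\mathcal G$ | bridges; intervals of $\mathcal T$ |
| $\mathcal B,\mathcal B',\mathcal T$ | none |

A center of $\mathcal C$ or $\mathcal G$ that starts before a bridge also ends before that bridge ends. Hence $J$ is not a bridge. Apart from case (b), every remaining entry ends in the tail of the wire with index $\infty$. The center of that wire is the only interval of $\mathcal L$ that reaches this tail, so we are in case (c).

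For item 2, let $I$ be a link of $\mathcal L$. An interval starting after $l(I)$ and no later than the head of $\mathcal L$ is a link of $\mathcal L$ or an interval of $\mathcal L$, and the latter ends after the head. So $J$ is a link of $\mathcal L$. Unless $\mathcal L=\mathcal F$, the links start and end in the same order.

For item 3, the bridges start and end in the same order. The only other intervals starting within a bridge of Step 2 belong to $\mathcal C$ or $\mathcal D$, and those of $\mathcal D$ end after $r(Y_\infty)$. Likewise, the only other intervals starting within a bridge $Y'_j$ belong to $\mathcal G$ or $\mathcal T$, and those of $\mathcal T$ end after $r(Y'_m)$. ∎

Call a red-blue coloring *obedient* if it satisfies two conditions. First, every interval starting in the tail of $Z_0$ is red. Second, no interval starting in the tail of an active wire has the intended color of that wire's layer. The next claim describes what obedience alone forces.

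**Claim 6.** *In an obedient coloring:*

1. *All wires of $\mathcal A,\mathcal B,\mathcal C,\mathcal B'$ are active, and so are $d_\infty,e_\infty,f_0,f_\infty,g_\infty$.*
2. *The bridges $Y_i,Y_\infty,Y'_j$ and the stoppers are red.*
3. *Every interval of a layer has its intended color, except possibly the centers and first pieces of the wires $d(\bar x_i)$, $g_1,\dots,g_{2m}$ and $t_1,\dots,t_m$.*

*Proof.* We read the word from left to right. The intervals and links of $\mathcal A$ start in the tail of $Z_0$, so they are red and all wires of $\mathcal A$ are active. The intervals and links of $\mathcal B$ start in the tail of $a_0$, so they are blue and all wires of $\mathcal B$ are active. Hence $Y_1,\dots,Y_n,Y_\infty$ are red.

Every interval of $\mathcal C$ starts in a tail of $\mathcal A$ and is therefore blue. Each entry of $\mathcal C$ contains a symbol $\diamond$, and thus the right endpoint of a blue interval. So all wires of $\mathcal C$ are active. Every interval of $\mathcal D$, apart from the listed exceptions, starts in a tail of $\mathcal C$ and is red. Since $Y_\infty$ is red, $d_\infty$ is active.

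The tail of $d_\infty$ makes $\mathcal E$ and $K_{e_\infty}$ blue, so $e_\infty$ is active. Its tail makes $\mathcal F$, $K_{f_0}$ and $K_{f_\infty}$ red, so $f_0$ and $f_\infty$ are active. The tail of $f_0$ makes $\mathcal B'$ and its links blue. All wires of $\mathcal B'$ are then active, and the bridges $Y'_j$ are red.

The tail of $f_\infty$ makes the intervals of $g_\infty$ blue, as well as all pieces starting in $\mathrm{body}(\mathcal G)$. Hence $g_\infty$ is active. Its tail makes the stoppers red, as well as all pieces starting in $\mathrm{body}(\mathcal T)$. ∎

We can now prove the first direction.

**Claim 7.** *If $\mathcal I$ has a valid red-blue coloring, then $\varphi$ is satisfiable.*

*Proof.* Exchanging the colors if necessary, assume that $Z_0$ is blue. Each of $\Sigma_1,\dots,\Sigma_v$ contains a blue interval, so a blue interval starting in the tail of $Z_0$ would complete a blue star. Together with Lemma 2, this shows that the coloring is obedient, and Claim 6 applies.

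Set $x_i$ to false if $X_i$ is red, and to true otherwise. We first show that $d(\lambda)$ is active for every false literal $\lambda$.

- If $X_i$ is red, then $d(x_i)$ is active, because $X_i$ ends in its entry.
- If $X_i$ is blue, then it meets $v$ disjoint blue intervals: an interval of $\mathcal B$ ending in the entry of $c_{2i-1}$, and the $v-1$ pieces of $c_{2i-1}$. The center and the first piece of $d(\bar x_i)$ start after these have ended and before $r(X_i)$. Hence both are red. As $Y_i$ is red, $d(\bar x_i)$ is active.

If $d(\lambda)$ is active, then $K_{e(\lambda)}$ is blue and $e(\lambda)$ is active. Consequently, for each occurrence $(j,s)$ of $\lambda$, the link $K_{f_{j,s}}$ is red and $f_{j,s}$ is active.

Suppose that all three literals of clause $j$ are false. The tails of $f_{j,1},f_{j,2},f_{j,3}$ make the centers and first pieces of $g_{2j-1}$ and $g_{2j}$ blue. The entries of these two wires contain a symbol $\diamond$, so both wires are active. Their tails make the center and the first piece of $t_j$ red. Since $Y'_j$ is red, $t_j$ is active. But the red stopper $S_j$ starts in its tail, which contradicts Lemma 2. ∎

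For the converse, fix a satisfying assignment. We define the *canonical coloring* by processing the intervals in the order of their left endpoints.

- The interval $Z_0$ and the centers of $\Sigma_1,\dots,\Sigma_v$ are blue. The leaves of these stars, and all intervals starting in the tail of $Z_0$, are red.
- If $x_i$ is false, then $X_i$ is red, and the center and first piece of $d(\bar x_i)$ are blue. If $x_i$ is true, then $X_i$ is blue and these two intervals are red.
- The stoppers are red.
- Every other interval starts in the tail of exactly one wire $w$, whose activity is already determined. It receives the intended color of the layer of $w$ if $w$ is inactive, and the other color if $w$ is active.

**Claim 8.** *The canonical coloring satisfies the conclusions of Claim 6. Moreover:*

$(\ast)$ *An interval starting in the tail of a wire $w$ has the intended color of the layer of $w$ if and only if $w$ is inactive.*

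*Proof.* Property $(\ast)$ holds by definition for every interval other than a stopper. The stoppers start last, and the proof of Claim 6 does not use their colors. Hence its conclusions hold.

Only $X_i$ ends in the entry of $d(x_i)$, so this wire is active exactly when $x_i$ is false. The wire $d(\bar x_i)$ is active exactly when its center and first piece are red, that is, when $\bar x_i$ is false.

In $\mathcal E$ and $\mathcal F$, the only interval ending in the entry of a wire is its link. Thus $e(\lambda)$ is active exactly when $\lambda$ is false, and $f_{j,s}$ is active exactly when the $s$-th literal of clause $j$ is false. It follows that $g_{2j-1}$ is active only if the first two literals of clause $j$ are false, and $g_{2j}$ only if the third is false. Finally, $t_j$ is active only if both $g_{2j-1}$ and $g_{2j}$ are.

The assignment is satisfying, so no $t_j$ is active. The red stopper $S_j$ starts in the tail of the inactive wire $t_j$ of a red layer, and in the tail of the active wire $g_\infty$ of a blue layer. So $(\ast)$ holds for the stoppers too. ∎

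The next two claims show that the canonical coloring is valid. We distinguish whether or not the center of a star is the center of a wire.

**Claim 9.** *In the canonical coloring, no monochromatic star is centered at the center of a wire.*

*Proof.* Suppose that such a star has center $Z_w$, where $w$ belongs to the layer $\mathcal L$. Apply item 1 of Observation 5 to an inner leaf $L_s$.

Case (b) is impossible, because $\mathcal A$ and $\mathcal F$ are red, while $\mathcal B$, $\mathcal B'$ and their links are blue. In case (c), the wire $w$ is active and $L_{s+1}$ starts in its tail with the color of $Z_w$, contrary to $(\ast)$.

Hence all inner leaves are pieces of $\mathcal L$. By Lemma 3, they are precisely the pieces of $w$. By Observation 1, $L_0$ ends in the entry of $w$ and $L_v$ starts in its tail. If the star has the intended color of $\mathcal L$, then $w$ is active. If it has the other color, then $w$ is inactive. In both cases the color of $L_v$ contradicts $(\ast)$. ∎

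**Claim 10.** *In the canonical coloring, no monochromatic star is centered at any other interval.*

*Proof.* Suppose that a monochromatic star has center $I$. Since $v\ge2$, it has an inner leaf. By Observation 5, $I$ is neither a stopper nor a link of a layer other than $\mathcal F$. The following cases remain.

*$I$ is in the seed.* The interval $Z_0$ has exactly $v$ blue neighbors. Every other interval of the seed has at most one neighbor of its own color.

*$I$ is a piece.* Only case (b) of Observation 5 can apply. There $I$ is red and the inner leaf is blue, a contradiction.

*$I$ is a link of $\mathcal F$.* The inner leaves are then links of $\mathcal F$. Only intervals of $\mathcal E$ end between the left endpoints of two such links, so $L_0$ is blue. Only intervals of $\mathcal F$ start between the right endpoints of two such links, so $L_v$ is red. The star is not monochromatic.

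*$I$ is a red bridge of Step 2.* The inner leaves belong to $\mathcal C$ and are blue, a contradiction.

*$I$ is a bridge $Y'_j$.* The inner leaves are red intervals of $\mathcal G$, so they are centers or first pieces. They start after $l(Y'_j)$, so they belong to $g_{2j}$ or to later wires. They end before $r(Y'_j)$, which precedes $[_{g_{2j}}$, so they do not end in the foot. Hence they are first pieces and $v\ge3$. But then there are at least two inner leaves, and they intersect by Lemma 3.

*$I$ is a blue bridge $X_i$.* The inner leaves belong to $\mathcal C$ and start after $l(X_i)$. We claim that $L_{v-1}$ ends no earlier than $[_{c_{2i-1}}$. If $v=2$, this holds because $L_1$ belongs to $c_{2i-1}$ or to a later wire. If $v\ge3$, Lemma 3 shows that the inner leaves are pieces $P^s_{u_s}$ with $c_{2i-1}\le u_1\le\dots\le u_{v-1}$, and the claim follows again.

Thus $L_v$ starts between $[_{c_{2i-1}}$ and $r(X_i)$. Exactly three intervals start there: the center and first piece of $d(\bar x_i)$, and the center of $d(x_i)$. Since $X_i$ is blue, all three are red, a contradiction. ∎

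Claims 7, 9 and 10 show that $\kappa_v(\mathcal I)\le2$ if and only if $\varphi$ is satisfiable. The family has $O(v(n+m)+v^2)$ intervals and can be built in polynomial time.

It remains to bound the independence number. The seed is covered by $v(v+1)$ cliques, and each of the nine layers by $v-1$ cliques. The links are covered by five cliques, the bridges by two, and the stoppers by one. The total is $v^2+10v-1$, and Theorem 4 is proved.

## 4 Partitions into any fixed number of parts

We pass to larger $k$ by the recursive construction that gives the extremal examples in [3, 7, 9].

**Theorem 11.** *For all $k\ge2$ and $v\ge2$, $k$-Partition$(v)$ is NP-complete on interval graphs with independence number at most $(v+1)^{k-2}(v^2+10v-1)$. Under the Exponential Time Hypothesis, it cannot be solved in time $2^{o(N)}$ on interval graphs with $N$ vertices.*

*Proof.* For a nonempty family $\mathcal J$, let $\mathcal J^+$ consist of $v+1$ disjoint copies of $\mathcal J$ and one interval containing them all. Giving the new interval a new color shows that $\kappa_v(\mathcal J^+)\le\kappa_v(\mathcal J)+1$. Conversely, in a valid coloring, the color of the new interval is absent from at least one copy. So equality holds.

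Apply this operation $k-2$ times to the family $\mathcal I$ of Section 3. The result has a valid $k$-coloring if and only if $\varphi$ is satisfiable. Each application multiplies the independence number by $v+1$.

For fixed $k$ and $v$, the resulting family has $O(n+m)$ intervals. Under the Exponential Time Hypothesis, 3-SAT cannot be solved in time $2^{o(n+m)}$ [8]. This gives the second statement. ∎

Exhaustive search takes time $k^NN^{O(1)}$, so the lower bound is tight up to the constant in the exponent.

The case $v=2$ can be restated using Roberts' theorem. It also has an order-theoretic form, since an interval order is a semiorder exactly when its incomparability graph is $K_{1,3}$-free (see [5]).

**Corollary 12.** *For every $k\ge2$, it is NP-complete to decide whether an interval graph can be partitioned into $k$ induced unit interval graphs. The same holds for partitioning an interval order into $k$ semiorders. For $k=2$, both problems remain NP-complete when the independence number, respectively the height, is at most $23$.*

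## 5 Approximating the number of parts

Theorem 4 makes it hard to distinguish two parts from three. We now show that the ratio $3/2$ persists when the optimum is large.

**Theorem 13.** *For all fixed $v\ge2$ and $t\ge1$, it is NP-hard to distinguish interval graphs with $\kappa_v\le2t$ from those with $\kappa_v\ge3t$.*

*Proof.* Let $\mathcal I$ be the family of Section 3. A *gap* of $\mathcal I$ is an open segment between two consecutive endpoints. We begin by showing that if three colors are needed, then three colors must meet at one place.

**Claim 14.** *If $\kappa_v(\mathcal I)\ge3$, then in every valid coloring of $\mathcal I$, with any number of colors, some gap is covered by intervals of three different colors.*

*Proof.* Suppose that each gap is covered by at most two colors. Since all endpoints are distinct, the same holds for each point of the line.

Take the connected components of all color classes, and replace each component by its union, which is an interval. Unions of the same color are disjoint, so every point lies in at most two unions. A greedy sweep from left to right therefore colors the unions red and blue so that intersecting unions get different colors.

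Give each interval the color of its union. A monochromatic star in this new coloring is connected, so it lies within one of the old components. This is impossible, as the old coloring was valid. Hence $\kappa_v(\mathcal I)\le2$, a contradiction. ∎

Put $\mathcal I_1=\mathcal I$. Obtain $\mathcal I_{s+1}$ from $\mathcal I$ by placing $3v+1$ pairwise disjoint, suitably shrunk copies of $\mathcal I_s$ in every gap. For fixed $t$, the family $\mathcal I_t$ has polynomial size.

Suppose that $\kappa_v(\mathcal I)\le2$. We show by induction that $\kappa_v(\mathcal I_s)\le2s$. To color $\mathcal I_{s+1}$, use two colors on $\mathcal I$ and one common set of $2s$ other colors on all the copies. The copies are pairwise nonadjacent, so this coloring is valid.

Suppose now that $\kappa_v(\mathcal I)\ge3$. We show by induction that $\kappa_v(\mathcal I_s)\ge3s$. Consider a valid coloring of $\mathcal I_{s+1}$. By Claim 14, some gap is covered by three intervals of $\mathcal I$ with different colors. Each of these three colors occurs in at most $v$ of the copies placed in that gap, since otherwise there is a monochromatic star. Some copy therefore avoids all three colors, and it uses at least $3s$ others. Thus $\kappa_v(\mathcal I_{s+1})\ge3s+3$.

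The statement now follows from Theorem 4. ∎

**Corollary 15.** *Let $v\ge2$, $\rho<3/2$ and $C\ge0$ be fixed. Unless P = NP, no polynomial-time algorithm finds, for every interval graph $G$, a valid coloring with at most $\rho\,\kappa_v(G)+C$ colors.*

*Proof.* Choose $t$ such that $2t\rho+C<3t$, and apply Theorem 13. ∎

## 6 Concluding remarks

The two ways of repairing an interval graph behave very differently. The least number of unit intervals per vertex is determined by the largest induced star [2], whereas partitioning the vertices into just two unit interval graphs is NP-complete. For fixed $k\ge2$, the problem $k$-Partition$(v)$ on interval graphs is polynomial only when $v=1$, unless P = NP.

Two questions remain. First, the best approximation ratio now lies between $3/2$ and $3$ for $v=2$, and between $3/2$ and $2$ for $v\ge3$. Is $3/2$ attainable? Second, every $K_{1,4}$-free interval graph can be partitioned into two unit interval graphs, while some $K_{1,5}$-free interval graphs cannot [9]. Our instances exclude a star of constant size, but we have not tried to minimize that constant. Is the problem already NP-complete on $K_{1,5}$-free interval graphs?
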